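\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qbar}{\bar{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Gmn}{\mathbb{G}_{\mathrm m}^{n}}
\newcommand{\hhat}{{\widehat h}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\oa}{oa}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[The dynamical structure and bounded height theorems]{A short proof of the dynamical structure and bounded height theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial of degree $d\geq 2$ is disintegrated when it is conjugate neither to $x^d$ nor, up to sign, to a Chebyshev polynomial. Let $\varphi$ be a product of $n$ disintegrated polynomials acting on $(\bP^1)^n$, and let $X$ be an irreducible subvariety of dimension $r$, all defined over $\Qbar$. Ghioca and Nguyen proved that the $\varphi$-anomalous locus of $X$ is Zariski closed, and that outside this locus the points of $X$ lying on periodic subvarieties of codimension $r$ have bounded height. We give a short proof of both theorems from textbook facts. It uses neither the Medvedev--Scanlon classification nor Ritt's theory; their place is taken by one auxiliary polynomial. In the last section we use a theorem of Levin to extend both results to disintegrated rational maps.
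\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All varieties in this paper are defined over $\Qbar\subset\C$. Subvarieties are closed, and points are algebraic except in analytic arguments. We write $f^m$ for the $m$-th iterate of a self-map $f$, and $h$ for the absolute logarithmic Weil height on $\bP^1$. A subset of $(\bP^1)^n$ has bounded height if $h$ is bounded on each of its coordinates. Put $I=\{1,\ldots,n\}$. For $J\subseteq I$, let $(\bP^1)^J$ be the product of the factors indexed by $J$ (a point if $J=\emptyset$), and let $\pi^J$ be the projection onto it.

Continuing their work on curves \cite{BMZ99}, Bombieri, Masser and Zannier \cite{BMZ07} studied the subvarieties along which an irreducible $X\subseteq\Gmn$ meets translates of subtori in excessive dimension. They showed that the union of these \emph{anomalous} subvarieties is closed. Habegger \cite{Hab} then proved their conjecture that, off this union, the points of $X$ lying in algebraic subgroups of codimension $\dim(X)$ have bounded height. A dynamical analogue was found by Nguyen \cite{Ngu} for curves, and by Ghioca and Nguyen \cite{GN} in every dimension. We recall their setting.

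Let $T_d$ be the Chebyshev polynomial, so that $T_d(x+x^{-1})=x^d+x^{-d}$. A polynomial of degree $d\geq2$ is \emph{disintegrated} if no linear conjugate of it equals $x^d$ or $\pm T_d$. Fix disintegrated $f_1,\ldots,f_n\in\Qbar[x]$ and put $\varphi=f_1\times\cdots\times f_n$. A subvariety of $(\bP^1)^J$ is \emph{periodic} if it is irreducible and some iterate of $\prod_{j\in J}f_j$ maps it onto itself. Coordinate projections of periodic subvarieties are periodic. A subvariety of $(\bP^1)^n$ is \emph{special} if it equals $\zeta\times V$ for some $J\subseteq I$, some point $\zeta\in(\bP^1)^{I\setminus J}$ and some periodic $V\subseteq(\bP^1)^J$. The union of the periodic subvarieties of codimension $r$ in $(\bP^1)^n$ is denoted by $\Per^{[r]}$.

\begin{definition}
Let $X\subseteq(\bP^1)^n$ be irreducible of dimension $r$. An irreducible subvariety $Y$ of $X$ is anomalous if, for some special subvariety $Z$,
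\begin{equation}\label{eq:anomalous}
Y\subseteq X\cap Z\quad\text{and}\quad \dim(Y)>\max\{0,\ r+\dim(Z)-n\}.
\end{equation}
The set of points of $X$ lying on no anomalous subvariety is denoted by $X^{\oa}_\varphi$.
\end{definition}

Our purpose is to give a simpler proof of the following two results, which are \cite[Theorems 1.3 and 1.4]{GN}.

\begin{theorem}[Bounded Height Theorem]\label{thm:height}
For every irreducible $X\subseteq(\bP^1)^n$ of dimension $r$, the height is bounded on $X^{\oa}_\varphi\cap\Per^{[r]}$.
\end{theorem}

\begin{theorem}[Structure Theorem]\label{thm:structure}
For every irreducible $X\subseteq(\bP^1)^n$ of dimension $r$, the set $X\setminus X^{\oa}_\varphi$ is Zariski closed. Moreover, there is a finite set $\cF$ of pairs $(L,W)$, with $L\subseteq I$ and $W\subseteq(\bP^1)^L$ periodic, such that $X\setminus X^{\oa}_\varphi$ is the union of the irreducible $Y$ satisfying \eqref{eq:anomalous} with $Z=\zeta\times W$ for some $(L,W)\in\cF$ and some $\zeta\in(\bP^1)^{I\setminus L}$.
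\end{theorem}

The proof in \cite{GN} starts from the classification of periodic subvarieties by Medvedev and Scanlon \cite{MS}, which rests on the model theory of difference fields and on a refinement of Ritt's theory of polynomial decomposition. It also needs the description in \cite{Ngu} of the polynomials commuting with an iterate of a given one. The coordinates on a periodic subvariety are then sorted into ordered chains, and each theorem is proved for $f_1=\cdots=f_n$ by its own induction through periodic hypersurfaces. The general case is reached by semiconjugacies. Parts of the classification have since received other proofs, by Pakovich \cite{Pak17}, by Ghioca, Nguyen and Ye \cite{GNY18}, and by Xie \cite{XieZDO}.

We do not classify the periodic curves at all, because a finiteness statement suffices. Let $\hhat_f$ be the canonical height of $f$. For $M\geq1$, call a point $\alpha\in(\bP^1)^n$ \emph{$M$-balanced} if
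$$0<\hhat_{f_i}(\alpha_i)\leq M\,\hhat_{f_j}(\alpha_j)\quad\text{for all } i,j.$$

\begin{theorem}\label{thm:finite}
For every $M\geq 1$, only finitely many periodic subvarieties of $(\bP^1)^n$ contain an $M$-balanced point.
\end{theorem}

The main case is that of curves in $(\bP^1)^2$. There a count of coefficients produces a single non-zero analytic germ at $(\infty,\infty)$ that vanishes on all the curves in question, and such a germ has only finitely many branches. Once Theorem~\ref{thm:finite} is known, we cut the coordinates of a point of $X$ at a gap in the list of their heights and apply it to the coordinates above the gap. This gives one inequality (Proposition~\ref{prop:key}), from which Theorems \ref{thm:height} and \ref{thm:structure} both follow, directly for arbitrary $f_1,\ldots,f_n$. The facts we quote are B\"ottcher's theorem, the existence of infinitely many periodic points, the Riemann--Hurwitz formula, the theorem on dimensions of fibres, and the basic properties of heights.

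Several ingredients come from earlier work, although we prove them here. The idea of comparing the ratios of heights imposed by a periodic subvariety with those allowed by the equations of $X$ is that of \cite{Ngu,GN}, and Lemma~\ref{lem:isolated} is a standard inequality playing the role of \cite[Corollary 3.4]{GN}. The polynomial parametrization in Lemma~\ref{lem:param} and the statement of Proposition~\ref{prop:product} are due to Medvedev and Scanlon \cite[Section 2]{MS}. Slicing over periodic points is a familiar device in this context (compare \cite{GNY18,XieZDO}). Lemma~\ref{lem:transc} is an easy case of a theorem of Becker and Bergweiler \cite{BB}. The relation between invariant curves and B\"ottcher coordinates appears, for instance, in \cite{Ngu2,XieAlg}, and the auxiliary polynomial is the usual one of transcendence theory. What we believe to be new is its use in Proposition~\ref{prop:curves}, together with the deduction of everything else from that proposition.

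The paper is arranged as follows. Section~\ref{sec:periodic} treats the geometry of periodic subvarieties. Section~\ref{sec:heights} contains two lemmas on heights and the proof of Theorem~\ref{thm:finite}. The main inequality is proved in Section~\ref{sec:locus}, and Theorems \ref{thm:height} and \ref{thm:structure} in Section~\ref{sec:proofs}. Section~\ref{sec:rational}, which is not needed for these proofs, extends the theorems to rational maps, as asked in \cite[Question 7.3(a)]{GN}.

\section{Structure of periodic subvarieties}\label{sec:periodic}

We begin with a classical observation.

\begin{lemma}\label{lem:RH}
Let $\rho$ be a self-map of degree $D\geq2$ of a smooth irreducible projective curve $\Gamma$, and let $E\subset\Gamma$ be a non-empty finite set with $\rho^{-1}(E)\subseteq E$. Then $\Gamma\cong\bP^1$, $|E|\leq2$, and $\rho$ permutes $E$ and is totally ramified at each point of $E$.
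\end{lemma}

\begin{proof}
The fibres over the points of $E$ are $|E|$ disjoint non-empty subsets of $E$, so each is a single point. If $\gamma$ is the genus of $\Gamma$, the Riemann--Hurwitz formula now gives $(D-1)(2-2\gamma)\geq(D-1)|E|$.
\end{proof}

Let $f$ be any polynomial of degree $d\geq2$. By B\"ottcher's theorem \cite[Theorem 9.1]{Mil}, there is a meromorphic germ $\phi$ at $\infty$, with a simple pole, such that $\phi(f(x))=\phi(x)^d$. Its logarithmic derivative $u_f:=\phi'/\phi$ is a solution of
\begin{equation}\label{eq:u}
u(f(x))\,f'(x)=d\cdot u(x),\qquad u(x)=x^{-1}+O(x^{-2}).
\end{equation}
It is the only germ with these properties. Indeed, a non-zero difference of two solutions would vanish at $\infty$ to some order $k\geq2$, and the first equation would give $kd-(d-1)=k$, that is, $k=1$. In particular $u_{f^m}=u_f$ for all $m\geq1$.

\begin{lemma}\label{lem:transc}
If $f$ is disintegrated, then $u_f$ is transcendental over $\C(x)$.
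\end{lemma}

\begin{proof}
Suppose that $u_f$ has a monic minimal equation of degree $m$ over $\C(x)$, with constant term $R\neq0$. Substitute $f(x)$ for $x$, use \eqref{eq:u}, and multiply by $(f'/d)^m$. The result is again a monic equation of degree $m$ for $u_f$, so $R(f)\,(f'/d)^m=R$. Write $R=P/Q$ with coprime polynomials $P,Q$. Then $P(f)\,(f')^m\,Q=d^m\,P\,Q(f)$. As $P(f)$ is coprime to $Q(f)$, it divides $P$, so $P$ is constant. Thus
\begin{equation}\label{eq:Q}
(f')^m\,Q=d^m\,Q(f),
\end{equation}
and comparing degrees gives $\deg(Q)=m$. By the chain rule, \eqref{eq:Q} also holds with $f^k,d^k$ in place of $f,d$.

Let $z$ be a root of $Q$, of multiplicity $\mu$. The set $\bigcup_{k\geq0}f^{-k}(z)$ is infinite. Otherwise Lemma~\ref{lem:RH}, applied to its union with $\{\infty\}$, gives $f^{-1}(z)=\{z\}$, and $f$ is conjugate to $x^d$. So there are $k$ and $y$ with $f^k(y)=z$ and $Q(y)\neq0$. If $e$ is the local degree of $f^k$ at $y$, comparing orders at $y$ gives $m(e-1)=e\mu$. Hence $e\geq 2$ and $m/2\leq\mu<m$. Therefore $Q$ has exactly two roots, each of multiplicity $m/2$.

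After a linear conjugation these roots are $\pm2$. Extracting a root in \eqref{eq:Q} and comparing leading coefficients, we get $(x^2-4)f'(x)^2=d^2(f(x)^2-4)$, an equation which $T_d$ also satisfies. Differentiation gives the linear equation $(x^2-4)f''+xf'=d^2f$. All its non-zero polynomial solutions have degree $d$, so they are proportional. Thus $f=cT_d$, and setting $x=2$ gives $c=\pm1$, a contradiction.
\end{proof}

An irreducible curve in $(\bP^1)^2$ is \emph{transversal} if both of its projections to $\bP^1$ are non-constant. The degrees $(a,b)$ of the first and second projections form its \emph{type}. In the next two statements $f,g\in\Qbar[x]$ are disintegrated, and periodicity refers to $f\times g$.

\begin{lemma}\label{lem:param}
Let $C$ be a transversal periodic curve of type $(a,b)$. Its normalization can be written as $t\mapsto(p(t),q(t))$, with polynomials $p,q$ of degrees $a,b$. There are $m\geq1$ and a polynomial $\rho$ such that $f^m\circ p=p\circ\rho$ and $g^m\circ q=q\circ\rho$, and near $t=\infty$ we have
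\begin{equation}\label{eq:ode}
\frac1a\,u_f(p)\,p'=\frac1b\,u_g(q)\,q'.
\end{equation}
\end{lemma}

\begin{proof}
Let $(p,q):\Gamma\to C$ be the normalization. An iterate $(f\times g)^m$ preserving $C$ lifts to a self-map $\rho$ of $\Gamma$, of degree $D=\deg(f)^m=\deg(g)^m$. Lemma~\ref{lem:RH} applies to $E=p^{-1}(\infty)\cup q^{-1}(\infty)$. After doubling $m$, the map $\rho$ fixes each point of $E$. Choose a coordinate $t$ on $\Gamma\cong\bP^1$ such that $E\subseteq\{0,\infty\}$ and $p$ has a pole at $\infty$, say of order $e$. Then $\rho$ is a polynomial. By the chain rule, the germ $\frac1e u_f(p)p'$ satisfies \eqref{eq:u} for $\rho$, so it equals $u_\rho$.

If $0\in E$, then $\rho=ct^D$ and $u_\rho=1/t$. In that case $u_f(p(t))$ and $p(t)$ are both rational in $t$, hence algebraically dependent, contrary to Lemma~\ref{lem:transc}. So $E=\{\infty\}$, both $p$ and $q$ are polynomials, and both sides of \eqref{eq:ode} equal $u_\rho$.
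\end{proof}

\begin{proposition}\label{prop:curves}
For every $M\geq1$, there are only finitely many transversal periodic curves whose type $(a,b)$ satisfies $1/M\leq a/b\leq M$.
\end{proposition}

\begin{proof}
The function
$$U(x,y)=\frac{x\,u_f(x)}{y\,u_g(y)}$$
is a convergent power series in $1/x$ and $1/y$. Fix an integer $k>2(M+1)$. A polynomial in three variables, of degree at most $k^2$ in each, has more than $k^6$ coefficients. There are at most $k^6$ monomials in $1/x,1/y$ of total degree less than $k^3$. By linear algebra, there is a non-zero such polynomial $F$ for which
$$\Phi(x,y):=F\bigl(1/x,\,1/y,\,U(x,y)\bigr)$$
vanishes to order at least $k^3$ at $(\infty,\infty)$. The germ $\Phi$ is not zero. Otherwise, fixing a large $y_0$ with $F(\,\cdot\,,1/y_0,\,\cdot\,)\neq0$, we would obtain an algebraic equation for $u_f$, contrary to Lemma~\ref{lem:transc}.

Let $C$ be one of the curves in question, with $p,q$ as in Lemma~\ref{lem:param}. By \eqref{eq:ode},
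$$\Phi(p(t),q(t))=F\Bigl(\frac1p,\ \frac1q,\ \frac{a\,p\,q'}{b\,q\,p'}\Bigr).$$
The three arguments on the right are rational functions of $t$ of degrees at most $a$, $b$ and $a+b$. So $\Phi(p(t),q(t))$ is a rational function whose number of poles, counted with multiplicity, is at most
$$2k^2(a+b)\leq 2k^2(M+1)\min\{a,b\}<k^3\min\{a,b\}.$$
But it vanishes at $t=\infty$ to order at least $k^3\min\{a,b\}$. It is therefore identically zero, and $C$ contains a branch of the analytic curve $\Phi=0$ at $(\infty,\infty)$. There are finitely many such branches, and two distinct irreducible algebraic curves cannot share one.
\end{proof}

This proposition also determines the shape of periodic subvarieties of higher dimension.

\begin{proposition}\label{prop:product}
Let $V\subseteq(\bP^1)^n$ be periodic. There is a partition $I=J_0\sqcup\cdots\sqcup J_s$, with $J_0$ possibly empty, such that $V=\xi\times C_1\times\cdots\times C_s$, where $\xi\in(\bP^1)^{J_0}$ is a periodic point and each $C_l\subseteq(\bP^1)^{J_l}$ is a periodic curve on which no coordinate is constant.
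\end{proposition}

\begin{proof}
Let $J_0$ index the coordinates that are constant on $V$. On the remaining coordinates, pairwise algebraic dependence in the function field of $V$ is an equivalence relation; let $J_1,\ldots,J_s$ be its classes. Put $\xi=\pi^{J_0}(V)$ and $C_l=\pi^{J_l}(V)$. Then $V\subseteq\xi\times C_1\times\cdots\times C_s$, and it suffices to show that representatives of the $s$ classes are algebraically independent.

If they are not, choose a minimal dependent set of representatives, say $x_1,\ldots,x_k$. Then $k\geq3$, the image $H$ of $V$ in $(\bP^1)^k$ is a periodic hypersurface, and forgetting any one coordinate is generically finite on $H$. For $c\in(\bP^1)^{k-2}$ put
$$H_c=\{(x_1,x_2):(x_1,x_2,c)\in H\}.$$
The lines in $H$ along which only $x_1$ varies, or only $x_2$ varies, fill a proper closed subset of $H$. They therefore form a family of dimension at most $k-3$. So for $c$ in a dense open set, $H_c$ contains no horizontal or vertical line. Being cut out by a form of fixed positive bidegree, it is then a non-empty union of transversal curves of bounded type.

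If such a $c$ is periodic, an iterate of $f_1\times f_2$ maps $H_c$ into itself. It sends components to components, so some component is periodic. By Proposition~\ref{prop:curves}, that component lies in a finite set independent of $c$. The periodic points $c$ are Zariski dense, because each $f_i$ has infinitely many periodic points \cite[\S14]{Mil}. Hence a single curve $C$ satisfies $C\times c\subseteq H$ for a Zariski dense set of $c$. Thus $H=C\times(\bP^1)^{k-2}$, and $x_1,x_2$ lie in the same class, a contradiction.
\end{proof}

\section{Properties of the height}\label{sec:heights}

The canonical height of a map $f$ of degree $d\geq2$ is a non-negative function on $\bP^1(\Qbar)$ with $\hhat_f=h+O(1)$ and $\hhat_f\circ f=d\,\hhat_f$. In particular it vanishes at periodic points. Recall also that $h\circ p=\deg(p)\,h+O(1)$ for every rational function $p$. For these facts see \cite[Chapter 3]{Sil}. Given $\alpha\in(\bP^1)^n$ and $S\subseteq I$, put
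$$\hhat_S(\alpha)=\max_{i\in S}\hhat_{f_i}(\alpha_i),\qquad \hhat_\emptyset(\alpha)=0.$$

\begin{lemma}\label{lem:isolated}
Let $Y\subseteq(\bP^1)^n$ be closed and let $S\subseteq I$. There is a constant $c$ such that
$$\hhat_I(\alpha)\leq c\max\{1,\hhat_S(\alpha)\}$$
for every $\alpha\in Y$ that is isolated in its fibre under $\pi^S|_Y$.
\end{lemma}

\begin{proof}
A point isolated in its fibre remains so in any closed subset of $Y$ containing it. By Noetherian induction, we may thus assume that $Y$ is irreducible, and it is enough to prove the inequality on a dense open subset. We may also assume that some point is isolated in its fibre, so that $\dim(\pi^S(Y))=\dim(Y)$. Coordinates that are constant on $Y$ can be discarded.

Each coordinate $x_i$ then satisfies on $Y$ an equation $\sum_k P_{ik}x_i^k=0$, where the $P_{ik}$ are polynomials in the coordinates indexed by $S$ and the leading one does not vanish identically on $Y$. Restrict to the open set where all coordinates are finite and these leading coefficients are non-zero. The height of a root of a non-zero polynomial is at most $\log 2$ plus the sum of the heights of the coefficients. So on this open set $h(\alpha_i)=O\bigl(1+\sum_{j\in S}h(\alpha_j)\bigr)$ for every $i$.
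\end{proof}

\begin{lemma}\label{lem:ratio}
Let $f,g$ be disintegrated and let $C$ be a transversal $(f\times g)$-periodic curve of type $(a,b)$. Then $b\,\hhat_f(x)=a\,\hhat_g(y)$ for all $(x,y)\in C$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:param}, the function $\delta=b\,\hhat_f\circ p-a\,\hhat_g\circ q$ is bounded and satisfies $\delta\circ\rho=\deg(\rho)\,\delta$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $V$ be periodic and contain an $M$-balanced point. No coordinate of this point is periodic, so $J_0=\emptyset$ in Proposition~\ref{prop:product}. There are finitely many partitions of $I$, and each factor $C_l$ contains an $M$-balanced point. We may therefore assume that $V$ is a curve on which no coordinate is constant.

For $2\leq j\leq n$, the curve $V_j=\pi^{\{1,j\}}(V)$ is transversal and periodic, and its type satisfies $1/M\leq a/b\leq M$ by Lemma~\ref{lem:ratio}. By Proposition~\ref{prop:curves} there are finitely many possibilities for each $V_j$. The set $\{x:(x_1,x_j)\in V_j\text{ for }2\leq j\leq n\}$ is finite over the first factor, so $V$ is one of its finitely many irreducible components.
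\end{proof}

\section{Heights outside the anomalous locus}\label{sec:locus}

From now on $X\subseteq(\bP^1)^n$ is irreducible of dimension $r$. Call a pair $(L,W)$ \emph{admissible} if $L\subseteq I$ and $W\subseteq(\bP^1)^L$ is periodic of dimension at most $n-r$. For such a pair put
$$X_{L,W}=X\cap(\pi^L)^{-1}(W).$$
The fibres of $\pi^{I\setminus L}$ on $X_{L,W}$ are the sets $X\cap(\zeta\times W)$. Let $A(L,W)$ be the set of points of $X_{L,W}$ that are not isolated in their fibre.

\begin{lemma}\label{lem:closed}
The set $A(L,W)$ is Zariski closed. It is the union of the irreducible $Y$ that satisfy \eqref{eq:anomalous} with $Z=\zeta\times W$ for some $\zeta\in(\bP^1)^{I\setminus L}$.
\end{lemma}

\begin{proof}
The local dimension of the fibres of a morphism is upper semicontinuous on the source \cite[I.8]{Mum}, which gives the first claim. Since $\dim(W)\leq n-r$, the inequality in \eqref{eq:anomalous} just says $\dim(Y)>0$, which gives the second.
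\end{proof}

\begin{proposition}\label{prop:key}
There are a finite set $\cF$ of admissible pairs and a constant $c$ with the following property. Let $A$ be the union of the sets $A(L,W)$ for $(L,W)\in\cF$. Then for every admissible pair $(J,V)$ and every $\alpha\in X_{J,V}\setminus A$,
$$\hhat_I(\alpha)\leq c\max\{1,\hhat_{I\setminus J}(\alpha)\}.$$
\end{proposition}

\begin{proof}
We define constants $1=M_0\leq M_1\leq\cdots\leq M_n$ successively. Given $M_k$, let $\cF_k$ be the set of admissible pairs $(L,W)$ such that $L\neq\emptyset$ and $W$ contains an $M_k$-balanced point. It is finite, by Theorem~\ref{thm:finite} applied to each $(\bP^1)^L$. By Lemma~\ref{lem:isolated} we can choose $M_{k+1}\geq M_k$ such that
\begin{equation}\label{eq:step}
\hhat_I(\alpha)\leq M_{k+1}\max\{1,\hhat_{I\setminus L}(\alpha)\}
\end{equation}
whenever $(L,W)\in\cF_k$ and $\alpha\in X_{L,W}\setminus A(L,W)$. Put $\cF=\cF_0\cup\cdots\cup\cF_{n-1}$ and $c=M_n$.

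Suppose that $\alpha\in X_{J,V}\setminus A$ and that $B:=\hhat_I(\alpha)$ exceeds $M_n\max\{1,\hhat_{I\setminus J}(\alpha)\}$. The sets
$$L_k=\{i\in I:\hhat_{f_i}(\alpha_i)\geq B/M_k\}$$
then satisfy $\emptyset\neq L_0\subseteq L_1\subseteq\cdots\subseteq L_n\subseteq J$. As $|J|\leq n$, there is $k<n$ with $L_k=L_{k+1}$; call this set $L$. The variety $W=\pi^L(V)$ is periodic, has dimension at most $n-r$, and contains the $M_k$-balanced point $\pi^L(\alpha)$. So $(L,W)\in\cF_k$, and \eqref{eq:step} applies to $\alpha$. However, $M_{k+1}<B$ by assumption, and $M_{k+1}\hhat_{I\setminus L}(\alpha)<B$ because $L=L_{k+1}$. This contradicts \eqref{eq:step}.
\end{proof}

\section{Proof of Theorem~\ref{thm:height} and Theorem~\ref{thm:structure}}\label{sec:proofs}

Let $\cF$, $A$ and $c$ be as in Proposition~\ref{prop:key}. By Lemma~\ref{lem:closed}, the set $A$ is closed and disjoint from $X^{\oa}_\varphi$.

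\begin{proof}[Proof of Theorem~\ref{thm:height}]
If $V$ is periodic of codimension $r$, then $(I,V)$ is admissible. Proposition~\ref{prop:key} gives $\hhat_I\leq c$ on $X^{\oa}_\varphi\cap V$, and $c$ does not depend on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:closed}, both assertions follow once we show that $Y\subseteq A$ whenever $Y$ is irreducible, $Z$ is special and \eqref{eq:anomalous} holds. We use induction on $\dim(Y)$. Let $x_i$ be a coordinate that is not constant on $Y$.

Suppose first that $\dim(Z)\leq n-r$, which is automatic if $\dim(Y)=1$. Then $Z=\zeta\times V$ for an admissible pair $(J,V)$. The function $\hhat_{I\setminus J}$ is constant on $Z$, so $Y\setminus A$ has bounded height by Proposition~\ref{prop:key}. But on any non-empty open subset of $Y$, the coordinate $x_i$ takes all but finitely many values. Hence $Y\setminus A$ is empty.

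Suppose now that $\dim(Z)>n-r$, so that $\dim(Y)\geq2$. For $\beta\in\bP^1$, each irreducible component $Y'$ of $Y\cap\{x_i=\beta\}$ has dimension $\dim(Y)-1$ and lies in a component $Z'$ of $Z\cap\{x_i=\beta\}$. By Proposition~\ref{prop:product}, $Z$ is the product of a point and of periodic curves, and $Z'$ is obtained by replacing one of these curves by a point. So $Z'$ is special of dimension $\dim(Z)-1$, and $Y',Z'$ satisfy \eqref{eq:anomalous}. By induction $Y'\subseteq A$, and the varieties $Y'$ cover $Y$.
\end{proof}

\begin{remark}
As in \cite[Remark 1.5]{GN}, the height bound and the set $\cF$ can be computed. In Proposition~\ref{prop:curves} we may take $\Phi$ with algebraic coefficients, and we find its order of vanishing $\nu$ by expanding it. The branch of a curve of type $(a,b)$ has multiplicity $\min\{a,b\}$, so there are at most $\nu$ curves, and each has $a,b\leq M\nu$. The map $f\times g$ preserves the ratio $a/b$, so it permutes these curves, and their periods are at most $\nu$. They can therefore be listed by elimination. The later steps use only elimination and explicit height estimates, and in Proposition~\ref{prop:key} any finite set of admissible pairs containing $\cF_k$ may replace $\cF_k$.
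\end{remark}

\section{Extension to rational maps}\label{sec:rational}

Call a rational map of degree $d\geq2$ \emph{disintegrated} if it is not conjugate to $x^{\pm d}$, to $\pm T_d$, or to a Latt\`es map. Ghioca and Nguyen asked whether their theorems hold for such maps, and explained that this would follow if the Medvedev--Scanlon classification remained valid for them \cite[Section 7.2]{GN}. Periodic curves of split rational maps have since been studied in depth by Pakovich \cite{Pak23,Pak26}. Here again we can do without a classification.

\begin{theorem}\label{thm:rational}
Theorems \ref{thm:height}, \ref{thm:structure} and \ref{thm:finite} hold for all disintegrated rational maps $f_1,\ldots,f_n\in\Qbar(x)$.
\end{theorem}

Let $\mu_f$ be the measure of maximal entropy of $f$. It is a probability measure with continuous local potentials, it satisfies $f^*\mu_f=\deg(f)\mu_f$, and its support is the Julia set of $f$, which has no isolated points. We use the following special case of \cite[Theorem 1]{Lev}; see also \cite[Section 2.4]{GNY19}.

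\begin{theorem}[Levin]\label{thm:Levin}
Let $f$ be a disintegrated rational map and let $\Delta$ be a disc centred at a point of its Julia set. There is no infinite sequence of distinct injective holomorphic maps $\tau_k:\Delta\to\bP^1(\C)$, converging uniformly to the identity, such that each $\tau_k^*\mu_f$ is a positive constant multiple of $\mu_f|_\Delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
From Proposition~\ref{prop:product} onwards, our proofs used that the maps are polynomials only through Lemma~\ref{lem:ratio} and Proposition~\ref{prop:curves}. We prove these two statements for disintegrated rational maps $f,g$. Given a transversal periodic curve $C$ of type $(a,b)$, let $(p,q):\Gamma\to C$ be its normalization, and let $\rho$ be the lift of an iterate of $f\times g$ preserving $C$. Since $D=\deg(\rho)\geq2$, the genus of $\Gamma$ is at most $1$.

The function $\delta=b\,\hhat_f\circ p-a\,\hhat_g\circ q$ is a height attached to a divisor of degree zero. Heights attached to divisors of positive degree are bounded below, so $|\delta|\leq\varepsilon\,\hhat_f\circ p+O_\varepsilon(1)$ for every $\varepsilon>0$. Composing with $\rho^k$, dividing by $D^k$ and letting $k\to\infty$ removes the error term. Hence $\delta=0$, which is Lemma~\ref{lem:ratio}.

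Similarly, $b\,p^*\mu_f-a\,q^*\mu_g=dd^cw$ for a continuous function $w$ on $\Gamma(\C)$, and $w\circ\rho-Dw$ is harmonic, hence constant. As $w\circ\rho$ and $w$ have the same range, $w$ is constant. Thus
\begin{equation}\label{eq:measures}
b\,p^*\mu_f=a\,q^*\mu_g.
\end{equation}

Now fix $M\geq1$ and $N>3M+4$ disjoint open discs centred on the Julia set of $f$, and assume $1/M\leq a/b\leq M$. We count the components of the preimages of these discs under $p$, in the manner of Ahlfors' islands theorem. Counted with multiplicity, $p$ has at most $2a$ critical points, and a component of degree $e\geq2$ contains at least $e-1\geq e/2$ of them. So at least $(N-4)a>3b$ components have degree one, and one of these misses $q^{-1}\{0,1,\infty\}$. Hence $C$ contains the graph of a holomorphic map $\sigma$ from one of our discs to $\C\setminus\{0,1\}$. By \eqref{eq:measures}, $\sigma^*\mu_g=(b/a)\mu_f$ on that disc.

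Suppose that there are infinitely many such curves. By Montel's theorem we obtain, on one of the discs, distinct maps $\sigma_k$ converging locally uniformly to a map $\sigma_\infty$ into $\bP^1(\C)$, with $\sigma_k^*\mu_g=\lambda_k\mu_f$ and $\lambda_k\to\lambda>0$. By continuity of the potentials, $\sigma_\infty^*\mu_g=\lambda\mu_f\neq0$. So $\sigma_\infty$ is not constant, and it is locally invertible at some point of the Julia set of $f$. On a small disc about that point, and for large $k$, the maps $\tau_k=\sigma_\infty^{-1}\circ\sigma_k$ are injective and distinct, tend to the identity, and satisfy $\tau_k^*\mu_f=(\lambda_k/\lambda)\mu_f$. This contradicts Theorem~\ref{thm:Levin}, and Proposition~\ref{prop:curves} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P.-G. Becker and W. Bergweiler, \emph{Hypertranscendency of conjugacies in complex dynamics}, Math. Ann. \textbf{301} (1995), 463--468.

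\bibitem{BMZ99} E. Bombieri, D. Masser, and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), no. 20, 1119--1140.

\bibitem{BMZ07} E. Bombieri, D. Masser, and U. Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007), no. 19, Art. ID rnm057.

\bibitem{GN} D. Ghioca and K. D. Nguyen, \emph{Dynamical anomalous subvarieties: structure and bounded height theorems}, Adv. Math. \textbf{288} (2016), 1433--1462; arXiv:1408.5455.

\bibitem{GNY18} D. Ghioca, K. D. Nguyen, and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for endomorphisms of $(\bP^1)^n$}, Compos. Math. \textbf{154} (2018), 1441--1472.

\bibitem{GNY19} D. Ghioca, K. D. Nguyen, and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps}, J. Eur. Math. Soc. \textbf{21} (2019), 1571--1594; arXiv:1511.06081.

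\bibitem{Hab} P. Habegger, \emph{On the bounded height conjecture}, Int. Math. Res. Not. (2009), no. 5, 860--886.

\bibitem{Lev} G. M. Levin, \emph{Symmetries on the Julia set}, Math. Notes \textbf{48} (1990), 1126--1131.

\bibitem{MS} A. Medvedev and T. Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) \textbf{179} (2014), 81--177.

\bibitem{Mil} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem{Mum} D. Mumford, \emph{The red book of varieties and schemes}, 2nd ed., Lecture Notes in Math. 1358, Springer, 1999.

\bibitem{Ngu} K. D. Nguyen, \emph{Some arithmetic dynamics of diagonally split polynomial maps}, Int. Math. Res. Not. (2015), no. 5, 1159--1199.

\bibitem{Ngu2} K. D. Nguyen, \emph{Algebraic independence of local conjugacies and related questions in polynomial dynamics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1491--1499.

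\bibitem{Pak17} F. Pakovich, \emph{Polynomial semiconjugacies, decompositions of iterations, and invariant curves}, arXiv:1505.06351.

\bibitem{Pak23} F. Pakovich, \emph{Invariant curves for endomorphisms of $\bP^1\times\bP^1$}, arXiv:1904.10952.

\bibitem{Pak26} F. Pakovich, \emph{Bounds on periods of curves for split rational maps}, arXiv:2611.29437.

\bibitem{Sil} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. 241, Springer, 2007.

\bibitem{XieZDO} J. Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective surfaces}, with an appendix in collaboration with T. Tucker, arXiv:1905.07021.

\bibitem{XieAlg} J. Xie, \emph{Algebraicity criteria, invariant subvarieties and transcendence problems from arithmetic dynamics}, arXiv:2202.09032.

\end{thebibliography}

\end{document}
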